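\documentclass{article}

\usepackage{amsmath,amssymb,theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\eop}{\hspace*{\fill} $\Box$}

\theoremstyle{break}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}

\begin{document}

\begin{center}
{\Large\bf The Gaussian mass inequality in the mean for}\\[0.2cm]
{\Large\bf lattices with irreducible automorphism group}\\[1.5cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
The Gaussian mass inequality of genus $g$ predicts that the Siegel theta series of a stable lattice of rank $n$ is at most that of $\Z^n$ at purely imaginary arguments. For lattices with irreducible automorphism group we show that the $n$-th root of this series is a subsolution of the wave equation. We deduce that the inequality between the $n$-th roots holds in the mean, with the sharp constant, in every rank and every genus $g\geq 2$. The pointwise inequality is not settled here.
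\vspace*{1cm}

\section{Introduction}

The Gaussian mass of a lattice $K$ in a Euclidean space is the sum
\[ \rho(K)=\sum_{x\in K} e^{-\pi x^2} \, . \]
It is large if $K$ has a sublattice of small covolume. A lattice of covolume $1$ is called stable if all its sublattices have covolume at least $1$. Integral unimodular lattices are stable. Regev and Stephens-Davidowitz \cite{RS2} have proved that stable lattices have few short vectors. They ask whether the sharp bound
\[ \rho(\sqrt{t}\,L)\leq\rho(\sqrt{t}\,\Z)^n \]
holds for all stable lattices $L$ of rank $n$ and all $t>0$.

The answer is positive if $t$ or $1/t$ is at least $(n+2)/2\pi$ \cite{RS2}. There is an analogous sharp bound for the Epstein zeta function \cite{ERS}, and a bound for all $t$ with other constants is given in \cite{LRR}. Kominers has proved the sharp bound for the integral unimodular lattices of rank at most $32$ \cite{K1} and for the lattices obtained from binary self-dual codes by Construction A \cite{K2}. Shi, Dai and Sol\'e \cite{SDS} have proved it for the extremal unimodular lattices.

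Let $M$ be a lattice of rank $g$ with Gram matrix $Y$. Then $\rho(L\otimes M)$ is the value at $iY$ of the Siegel theta series of $L$ of genus $g$. The Gaussian mass inequality of genus $g$, formulated in \cite{SDS}, is
\[ \rho(L\otimes M)\leq \rho(M)^n \, . \]
It is proved there for the lattices coming from binary self-dual codes and from certain quaternary codes. The proofs use weight enumerators and therefore need an orthogonal frame of small norm.

We describe our results.

Let $L$ be a lattice of covolume $1$ in $\R^n$ whose automorphism group $O(L)$ acts irreducibly on $\R^n$. We do not assume that $L$ is integral. Up to scaling this includes the irreducible root lattices, the Barnes-Wall lattices, the Coxeter-Todd lattice and the Leech lattice. We define the defect
\[ D(M)=\rho(M)-\rho(L\otimes M)^{1/n} \, , \]
so that the Gaussian mass inequality reads $D(M)\geq 0$.

For every $g\geq 2$ and every fixed covolume we show that
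\[ \int D(M)\, dM\geq 0 \, , \]
where the integral is over all lattices of rank $g$ with this covolume. Equality holds only if $L$ is isometric to $\Z^n$. It is necessary to take a root here because $\rho(L\otimes M)$ is not integrable for $g\leq n$.

There is also a version with a compact domain of integration. If $M$ runs through the extensions of a lattice $\ell$ of rank $1$ by a lattice $M_0$ of covolume $v(M_0)$, then the mean value of $D(M)$ is at least
\[ D(M_0)+D(\ell)/v(M_0) \, . \]
Hence the inequality of genus $1$ for $L$ implies the inequality of any genus in the mean over the lattices with prescribed Gram-Schmidt lengths. In genus $2$ this is an average over a circle.

In the opposite direction we prove the pointwise bound
\[ D(M)\leq\sum_{\ell\subset M} D(\ell) \, , \]
where $\ell$ runs through the primitive sublattices of rank $1$.

These results fall short of the Gaussian mass inequality in two respects. They do not give $D(M)\geq 0$ for each single $M$, and they require the irreducibility of $O(L)$.

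All three follow from one differential inequality. The theta series of $\Z$ of genus $2$ is a singular modular form, so that it is annihilated by the wave operator $\det(\partial/\partial Y)$ (cf.\ \cite{F}). We show that this operator sends the $n$-th root of the theta series of $L$ to a nonnegative function. The main ingredient is the positivity of the fourth cumulant of a Gaussian measure on a lattice, which is due to Regev and Stephens-Davidowitz \cite{RS1}.

The sections have the following contents.

In section 2 we collect the facts on Gaussian measures that we need.

In section 3 we prove the differential inequality and determine the case of equality.

In section 4 we integrate it and obtain the two inequalities for mean values.

In the last section we combine it with the fundamental solution of the wave equation to bound the defect from above.

\section{Gaussian measures}

In this section we fix our notation and state some known properties of Gaussian measures on lattices. They can be found in \cite{B} and \cite{RS1}.

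Let $K$ be a lattice of rank $N$ in a Euclidean space of the same dimension. We write $x^2$ for $(x,x)$, $v(K)$ for the covolume and $K'$ for the dual lattice. The zero lattice has covolume $1$. The Poisson summation formula gives
\begin{equation} \label{poisson}
\sum_{x\in K}e^{-\pi\tau(x+y)^2}
=\frac{\tau^{-N/2}}{v(K)}\sum_{w\in K'}e^{-\pi w^2/\tau}\,e^{2\pi i(w,y)}
\end{equation}
for $\tau>0$. In particular $\rho(K)=\rho(K')/v(K)$.

The Gaussian measure on $K$ gives $x$ the mass $e^{-\pi x^2}/\rho(K)$. We denote the expectation of a function $\varphi$ by $\la\varphi\ra$. Comparing (\ref{poisson}) at $y=0$ for $\tau=1/2$ and $\tau=1$ we get
\begin{equation} \label{moments}
\la e^{\pi x^2/2}\ra\leq 2^{N/2} \, .
\end{equation}
Hence the moments of a given order are bounded by a constant depending only on $N$.

The fourth cumulant of linear forms $a,b,c,d$ is
\[ \kappa(a,b,c,d)=\la abcd\ra-\la ab\ra\la cd\ra-\la ac\ra\la bd\ra-\la ad\ra\la bc\ra \, . \]
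It is multilinear and symmetric. Therefore $\kappa(ab,cd)=\kappa(a,b,c,d)$ defines a symmetric bilinear form on the space of quadratic forms.

The next statement is an infinitesimal form of the main inequality of \cite{RS1}. The proof is the one used there. It rests on the duplication of variables familiar from Riemann's theta relations and from Ginibre's inequality \cite{G}.

\begin{prp} \label{cumulant}
We have $\kappa(P,P)\geq 0$ for every real quadratic form $P$.
\end{prp}
{\em Proof:} Let $x$ and $y$ be independent and distributed according to the Gaussian measure. The map $(x,y)\mapsto(u,w)=(x+y,x-y)$ is a bijection from $K^2$ to the set of pairs in $K^2$ with $u=w \bmod 2K$, and $x^2+y^2=(u^2+w^2)/2$. Hence, conditionally on their common class $\gamma\in K/2K$, the vectors $u$ and $w$ are independent and have the same distribution. Let $P_{\gamma}$ be the conditional expectation of $P(u)$.

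The odd moments of $x$ vanish, so that $a(u)b(u)c(w)d(w)$ has expectation
\[ 2\la abcd\ra+2\la ab\ra\la cd\ra-2\la ac\ra\la bd\ra-2\la ad\ra\la bc\ra
=2\kappa(ab,cd)+4\la ab\ra\la cd\ra \, . \]
It follows that $P_{\gamma}^2$ has expectation $2\kappa(P,P)+4\la P\ra^2$. Since $P_{\gamma}$ has expectation $2\la P\ra$, its variance is $2\kappa(P,P)$. \eop\\

From now on $L$ is a lattice of covolume $1$ in $\R^n$ such that $O(L)$ acts irreducibly on $\R^n$. The dual lattice has the same properties. We define
\[ F(M)=F_L(M)=\rho(L\otimes M)^{1/n} \, . \]
Then $F_{\Z^n}(M)=\rho(M)$ and
\begin{equation} \label{duality}
F_L(M)=F_{L'}(M')/v(M) \, .
\end{equation}
Let $b_1,\ldots,b_n$ be a basis of $L$ and $c^2$ the smallest eigenvalue of its Gram matrix, where $c>0$. A vector $x=\sum b_a\otimes k_a$ in $L\otimes M$ satisfies
\begin{equation} \label{norm}
x^2\geq c^2(k_1^2+\ldots+k_n^2) \, .
\end{equation}
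This gives the rough bounds
\begin{equation} \label{rough}
1\leq F(M)\leq\rho(cM) \, .
\end{equation}

\section{The wave operator}

In this section we show that the $n$-th root of the Siegel theta series of $L$ is a subsolution of the wave equation, and that it is a solution only for $\Z^n$.

Let $M$ be a lattice of full rank in $\R^g$ with $g\geq 2$. We write the elements of $\R^n\otimes\R^g$ as $x=(x_1,\ldots,x_g)$ with $x_i\in\R^n$. For a positive definite matrix $Y$ of size $g$ we define
\[ \Theta(Y)=\sum_{x\in L\otimes M}\exp\Big(-\pi\sum_{i,j=1}^g Y_{ij}(x_i,x_j)\Big) \]
and $f=\Theta^{1/n}$. Thus $f(Y)$ is the value of $F$ on the group $M$ with the scalar product $Y$. We use the entries $Y_{ij}$ with $i\leq j$ as coordinates. The wave operator is
\[ W=\frac{\partial^2}{\partial Y_{11}\,\partial Y_{22}}-\frac{1}{4}\,\frac{\partial^2}{\partial Y_{12}^2} \, . \]
For a symmetric matrix $T$ we have
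\[ W e^{-\pi\tr(YT)}=\pi^2(T_{11}T_{22}-T_{12}^2)\,e^{-\pi\tr(YT)} \, . \]
On functions of a symmetric matrix of size $2$ the operator $W$ therefore commutes with the substitutions $Y\mapsto u^tYu$ for $u\in\SL_2(\R)$. It annihilates every smooth function of $p^tYp$, where $p\in\R^2$ is fixed.

\begin{thm} \label{wave}
The function $f$ satisfies $Wf\geq 0$.
\end{thm}
{\em Proof:} We fix $Y$ and take expectations with respect to the Gaussian measure on $L\otimes M$ for the norm $\sum Y_{ij}(x_i,x_j)$. Let
\[ P=x_1^2 \, ,\qquad Q=x_2^2 \, ,\qquad R=(x_1,x_2) \, . \]
Termwise differentiation gives
\[ \frac{n\,Wf}{\pi^2 f}=\la PQ\ra-\la R^2\ra-\Big(1-\frac{1}{n}\Big)\big(\la P\ra\la Q\ra-\la R\ra^2\big) \, . \]
We define matrices of size $n$ by
\[ A_{ab}=\la x_{1a}x_{1b}\ra \, ,\qquad B_{ab}=\la x_{2a}x_{2b}\ra \, ,\qquad C_{ab}=\la x_{1a}x_{2b}\ra \, . \]
Their traces are $\la P\ra$, $\la Q\ra$ and $\la R\ra$. By the definition of $\kappa$
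\begin{align*}
\la PQ\ra &= \kappa(P,Q)+\la P\ra\la Q\ra+2\tr(CC^t) \\
\la R^2\ra &= \kappa(R,R)+\la R\ra^2+\tr(AB)+\tr(C^2) \, .
\end{align*}
Hence $nWf/\pi^2f=S_1+S_2$ with
\begin{align*}
S_1 &= \kappa(P,Q)-\kappa(R,R) \\
S_2 &= 2\tr(CC^t)-\tr(C^2)-\tr(AB)+\frac{1}{n}\big(\tr A\,\tr B-(\tr C)^2\big) \, .
\end{align*}

Let $\omega_{ab}=x_{1a}x_{2b}-x_{1b}x_{2a}$. The symmetry of $\kappa$ in its four arguments implies
\[ \kappa(\omega_{ab},\omega_{ab})=\kappa(x_{1a}^2,x_{2b}^2)+\kappa(x_{1b}^2,x_{2a}^2)-2\kappa(x_{1a}x_{2a},x_{1b}x_{2b}) \, . \]
Summing over $a$ and $b$ and using Proposition \ref{cumulant} we get
\[ S_1=\frac{1}{2}\sum_{a,b=1}^n\kappa(\omega_{ab},\omega_{ab})\geq 0 \, . \]

The diagonal action of $O(L)$ preserves the lattice $L\otimes M$ and the measure. Therefore $A$, $B$, $C$ and $C^t$ commute with $O(L)$. A symmetric matrix commuting with $O(L)$ is scalar because its eigenspaces are invariant. We can thus write
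\[ A=\alpha 1_n \, ,\qquad B=\beta 1_n \, ,\qquad C=\gamma 1_n+E \]
with $E^t=-E$. Then
\begin{align*}
S_2 &= 2\big(n\gamma^2+\tr(EE^t)\big)-\big(n\gamma^2-\tr(EE^t)\big)-n\alpha\beta+n(\alpha\beta-\gamma^2) \\
&= 3\tr(EE^t)\geq 0 \, .
\end{align*}
\eop\\

Next we consider the case of equality.

\begin{prp} \label{equality}
Let $g=2$ and $M=\Z^2$. If $Wf$ vanishes on a nonempty open set, then $L$ is isometric to $\Z^n$.
\end{prp}
{\em Proof:} Since $f$ is real analytic, $Wf$ vanishes everywhere. If the eigenvalues of $Y$ are large enough then $\Theta(Y)<3/2$, and we have an absolutely convergent expansion
\[ f(Y)=\sum_{k\geq 0}\binom{1/n}{k}\big(\Theta(Y)-1\big)^k=\sum_T a(T)\,e^{-\pi\tr(YT)} \, . \]
Here $T$ runs through the finite sums of Gram matrices of nonzero pairs in $L^2$. Only finitely many of them have trace below a given bound, so that the coefficients of such a series are unique. It follows that $a(T)=0$ whenever $\det T\neq 0$.

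Let $\mu$ be the minimal norm of $L$. Suppose there is a pair $(x,e)$ in $L^2$ with $e^2=\mu$ whose scalar product is not in $\mu\Z$. We choose such a pair with $x^2$ minimal and denote its Gram matrix by $T$. Comparing $x$ with $x\pm e$ we see that $|T_{12}|\leq\mu/2$. Since $x^2\geq\mu$ we have $\det T>0$.

Let $T=T_1+\ldots+T_k$ be a decomposition into Gram matrices of nonzero pairs. As $T_{22}=\mu$, exactly one of these pairs has a nonzero second vector. This vector has norm $\mu$ and the scalar product of the pair is $T_{12}$. If $k>1$ its first vector has norm less than $x^2$, contrary to the choice of $x$. Hence only $k=1$ contributes to $a(T)$, and $a(T)>0$. This is a contradiction.

Thus $(x,e)\in\mu\Z$ for all $x$ in $L$ and all minimal vectors $e$. In particular two minimal vectors are orthogonal or equal up to sign. They span an invariant subspace and so contain an orthogonal basis $e_1,\ldots,e_n$ of $\R^n$. The coordinates $(x,e_i)/\mu$ of any $x$ in $L$ are integers, so that the $e_i$ generate $L$. Finally $v(L)=1$ gives $\mu=1$. \eop

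\section{Mean values}

In this section we average the inequality of Theorem \ref{wave} over the orbits of groups which commute with the wave operator or have quotient of dimension one.

Let $g\geq 2$. We denote by $dh$ the invariant probability measure on $\SL_g(\R)/\SL_g(\Z)$. Siegel's mean value theorem \cite{S} states that
\[ \int\sum_{k\in\Z^g\setminus\{0\}}\varphi(hk)\,dh=\int_{\R^g}\varphi(x)\,dx \]
for every nonnegative continuous integrable function $\varphi$. The lattices of covolume $1/s$ in $\R^g$ are the lattices
\[ M(s,h)=s^{-1/g}h\Z^g \, . \]
Siegel's theorem gives
\begin{equation} \label{siegel}
\int\rho\big(cM(s,h)\big)\,dh=1+c^{-g}s
\end{equation}
for all $c>0$. We define
\[ I_L(s)=\int F_L\big(M(s,h)\big)\,dh \, . \]
This is finite by (\ref{rough}) and (\ref{siegel}).

\begin{prp} \label{convex}
The function $I_L$ is convex on $(0,\infty)$. It is affine only if $L$ is isometric to $\Z^n$.
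\end{prp}
{\em Proof:} Let $f_h$ be the function of section 3 for the lattice $h\Z^g$. We can write a positive definite matrix as $Y=s^{-2/g}u^tu$ with $u\in\SL_g(\R)$ and $s=(\det Y)^{-1/2}$. Then $f_h(Y)=F(M(s,uh))$, and the invariance of $dh$ implies
\[ \int f_h(Y)\,dh=I_L\big((\det Y)^{-1/2}\big) \, . \]

Let $Y$ vary in a compact set. A derivative of $f_h$ of order at most $2$ is the product of $f_h$ with a polynomial in moments of order at most $4$. These moments are bounded independently of $h$ by (\ref{moments}). Furthermore $f_h(Y)\leq\rho(c_1h\Z^g)$ for some $c_1>0$ by (\ref{rough}), and this bound is integrable. Hence $I_L$ is twice continuously differentiable and we may apply $W$ under the integral.

We take $Y=Z\oplus 1_{g-2}$ with $Z$ of size $2$ and put $\delta=\det Z$. For a function $\psi$ of one variable we have
\[ W\psi(\delta)=\delta\psi''(\delta)+\frac{3}{2}\psi'(\delta) \, . \]
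For $\psi(\delta)=I_L(s)$ with $s=\delta^{-1/2}$ the right hand side is $s^4I_L''(s)/4$. Therefore
\[ \frac{s^4}{4}\,I_L''(s)=\int Wf_h(Z\oplus 1_{g-2})\,dh \, , \]
which is nonnegative by Theorem \ref{wave}.

If $I_L$ is affine, the integrand vanishes for all $h$ and $Z$ because it is continuous and nonnegative. For $h=1$ the function $f_h(Z\oplus 1_{g-2})$ is a constant multiple of the function in Proposition \ref{equality}. This gives the second statement. \eop\\

We can now prove the Gaussian mass inequality in the mean.

\begin{thm} \label{mean}
For all $g\geq 2$ and $s>0$ we have
\[ \int\rho\big(L\otimes M(s,h)\big)^{1/n}\,dh\;\leq\;\int\rho\big(M(s,h)\big)\,dh\;=\;1+s \, . \]
If equality holds for one pair $(g,s)$, then $L$ is isometric to $\Z^n$.
\end{thm}
{\em Proof:} By (\ref{rough}) and (\ref{siegel}) we have $1\leq I_L(s)\leq 1+c^{-g}s$. Hence $I_L(s)$ tends to $1$ for $s\to 0$, and the same holds for $I_{L'}$. Passing to the dual lattice preserves the measure, so that (\ref{duality}) implies
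\[ I_L(s)=s\,I_{L'}(1/s) \, . \]
Thus $(I_L(s)-1)/s$ tends to $1$ for $s\to\infty$. This quotient is nondecreasing by Proposition \ref{convex}. It follows that $I_L(s)\leq 1+s$.

In the case of equality the convex function $I_L(s)-1-s$ attains its maximum at an interior point. Then it is constant and Proposition \ref{convex} applies. \eop\\

Note that $F(M(s,h))\geq\max(1,s)$ by (\ref{duality}) and (\ref{rough}). Markov's inequality therefore shows that, for $\lambda>1$, the bound
\[ \rho(L\otimes M)\leq\big(\max(1,s)+\lambda\min(1,s)\big)^n \]
holds on a set of lattices $M$ of covolume $1/s$ of measure at least $1-1/\lambda$.

We turn to averages over tori. Let $M_0$ be a lattice of full rank in $\R^m$ with $m\geq 0$ and let $t>0$. For $z$ in $\R^m/M_0$ we define the lattice
\[ M_z=\Z(\sqrt{t},z)+(0,M_0) \]
in $\R\oplus\R^m$. It is an extension of $\ell=\sqrt{t}\,\Z$ by $M_0$. We denote by $dz$ the invariant probability measure on the torus. Since $kz$ is uniformly distributed for every integer $k\neq 0$, we have
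\begin{equation} \label{torus}
\int\rho(M_z)\,dz=\rho(M_0)+\frac{\rho(\ell)-1}{v(M_0)} \, .
\end{equation}

\begin{thm} \label{extension}
The function $F$ satisfies
\[ \int F(M_z)\,dz\leq F(M_0)+\frac{F(\ell)-1}{v(M_0)} \, . \]
\end{thm}
{\em Proof:} We use induction on $m$. For $m=0$ both sides are $F(\ell)$.

Let $m\geq 1$, let $e$ be a primitive vector of $M_0$ and let $\ov{M}_0$ be the projection of $M_0$ to $e^{\perp}$. We write $z=\xi e+\ov{z}$ with $\ov{z}\in e^{\perp}$ and fix $\ov{z}$. Define the lattice
\[ N=\{\,(k,y,w+k\ov{z})\;|\;k\in\Z,\ y\in\R,\ w\in e^{\perp},\ ye+w\in M_0\,\} \]
in $\R^2\oplus e^{\perp}$. We consider the function $f$ of section 3 for $N$ on the matrices $Z\oplus 1_{m-1}$ and denote it by $f(Z)$. Let $Z(r,\tau,\xi)$ be the matrix of the binary form
\[ rk^2+\tau(y+\xi k)^2 \, . \]
Then $f(Z(t,e^2,\xi))=F(M_z)$. The map $(k,y,w)\mapsto(k,y+k,w)$ preserves $N$, so that $f(Z(r,\tau,\xi))$ has period $1$ in $\xi$. Let $\varphi(r,\tau)$ be its mean value over a period. With $u_{\xi}=\left(\begin{smallmatrix}1&0\\ \xi&1\end{smallmatrix}\right)$ we have
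\[ \int_0^1 f(u_{\xi}^tZu_{\xi})\,d\xi=\varphi\big(Z_{11}-Z_{12}^2/Z_{22},\,Z_{22}\big) \, . \]
We apply $W$ at a diagonal matrix. Since $W$ commutes with the substitutions $u_{\xi}$, Theorem \ref{wave} gives
\[ 0\leq\frac{\partial^2\varphi}{\partial r\,\partial\tau}+\frac{1}{2\tau}\,\frac{\partial\varphi}{\partial r}
=\frac{1}{\sqrt{\tau}}\,\frac{\partial^2(\sqrt{\tau}\,\varphi)}{\partial r\,\partial\tau} \, . \]
Hence $\sqrt{\tau}\,(\varphi(t,\tau)-\varphi(r,\tau))$ is nonincreasing in $\tau$ for every $r>t$. For $r\to\infty$ only the sublattice $k=0$ contributes to $\varphi(r,\tau)$. We denote the limit by $\varphi_0(\tau)$. Then $\varphi_0(e^2)=F(M_0)$ and
\[ \sqrt{\tau}\,\big(\varphi(t,\tau)-\varphi_0(\tau)\big) \]
is nonincreasing.

We compute the limit of this function for $\tau\to 0$. In the theta series we first sum over the cosets of $L\otimes(0,1,0)$. By (\ref{poisson}) for $K=L$ the sum over a coset produces the factor $\tau^{-n/2}(1+o(1))$, uniformly in the coset and in $\xi$. The limit is therefore $F(\ov{M}_{\ov{z}})-F(\ov{M}_0)$, where $\ov{M}_{\ov{z}}$ is the extension of $\ell$ by $\ov{M}_0$ corresponding to $\ov{z}$. Taking $\tau=e^2$ we obtain
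\[ \int_0^1 F(M_{\xi e+\ov{z}})\,d\xi-F(M_0)\leq\frac{F(\ov{M}_{\ov{z}})-F(\ov{M}_0)}{|e|} \, . \]
Now we integrate over $\ov{z}\in e^{\perp}/\ov{M}_0$ and use the induction hypothesis together with $v(M_0)=|e|\,v(\ov{M}_0)$. \eop\\

Subtracting this inequality from (\ref{torus}) we find that the defect $D=\rho-F$ satisfies
\[ \int D(M_z)\,dz\geq D(M_0)+\frac{D(\ell)}{v(M_0)} \, . \]
We can iterate this bound. Let $M$ be built by successive extensions from $\sqrt{t_1}\,\Z,\ldots,\sqrt{t_g}\,\Z$, each extension being chosen uniformly. Then the mean value of $D(M)$ is at least
\[ \sum_{j=1}^g\frac{D(\sqrt{t_j}\,\Z)}{\sqrt{t_1\cdots t_{j-1}}} \, . \]
This is nonnegative whenever $L$ satisfies the inequality of genus $1$. By \cite{K1} this is the case for the Leech lattice, for example.

\section{Sublattices of rank one}

In this section we bound $F(M)$ from below by the values of $F$ on the primitive sublattices of rank $1$.

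We need the fundamental solution of the wave equation in two space dimensions (cf.\ \cite{CH}, chapter VI). In our coordinates it gives
\begin{equation} \label{fundamental}
\psi(0)=\frac{1}{\pi}\int_{H>0}\frac{W\psi(H)}{\sqrt{\det H}}\;dH_{11}\,dH_{12}\,dH_{22} \, .
\end{equation}
Here $\psi$ is a function on the symmetric matrices of size $2$ which is smooth near the closed cone $H\geq 0$ and vanishes there if $\tr H$ is large.

\begin{prp} \label{pencil}
Let $M$ be a lattice of rank $g\geq 2$ and $M_0$ a primitive sublattice of rank $g-2$. Then
\[ F(M)-F(M_0)\geq\sum_{N}\big(F(N)-F(M_0)\big) \, , \]
where $N$ runs through the primitive sublattices of rank $g-1$ containing $M_0$. For $g=2$ equality holds only if $L$ is isometric to $\Z^n$.
\end{prp}
{\em Proof:} We identify $M$ with $\Z^g$ such that $M_0$ is given by $k_1=k_2=0$. Let $Y$ be the Gram matrix and $\lambda$ its smallest eigenvalue. The sublattices $N$ are
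\[ N_p=\{\,k\in\Z^g\;|\;(k_1,k_2)\in\Z p\,\} \, , \]
where $p$ runs through the primitive vectors of $\Z^2$ up to sign. We extend a symmetric matrix $H$ of size $2$ by zeros to a matrix of size $g$. Let $\Theta$, $\Theta_p$ and $\Theta_0$ be the Gaussian masses of $L\otimes M$, $L\otimes N_p$ and $L\otimes M_0$ for the scalar product $Y+H$, considered as functions of $H$. Define
\[ d(H)=\Theta^{1/n}-\Theta_0^{1/n}-\sum_p\big(\Theta_p^{1/n}-\Theta_0^{1/n}\big) \, . \]
We have to show that $d(0)\geq 0$.

The sets $(L\otimes N_p)\setminus(L\otimes M_0)$ are disjoint. All the masses are at least $1$, and their derivatives of a given order are uniformly bounded for $H\geq-\lambda/2$. Hence the series defining $d$ converges locally uniformly there together with its derivatives. The function $\Theta_0$ is constant and $\Theta_p$ depends only on $p^tHp$. Therefore
\[ Wd=W\Theta^{1/n}\geq 0 \]
by Theorem \ref{wave}.

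We show that $d$ decays rapidly on the cone. Let $H\geq 0$ have trace $r$. Then $H\geq(r/2)\,ww^t$ for a unit vector $w\in\R^2$. Let $k,l\in\Z^g$ be such that $(k_1,k_2)$ and $(l_1,l_2)$ are linearly independent, and let $\sigma=k^tk+l^tl$. The determinant $k_1l_2-k_2l_1$ is a nonzero integer. Computing it in an orthonormal basis containing $w$ we get
\[ \big((w^tk)^2+(w^tl)^2\big)\,\sigma\geq 1 \]
from the Cauchy-Schwarz inequality. This implies
\[ k^t(Y+H)k+l^t(Y+H)l\geq\lambda\sigma+\frac{r}{2\sigma}\geq\sqrt{2\lambda r} \, . \]
We choose $k$ in $M\setminus M_0$ of minimal norm with respect to $Y+H$, say $k\in N_p$. Then every vector of $M\setminus N_p$ has norm at least $\sqrt{\lambda r/2}$. By (\ref{norm}) every vector of $L\otimes M$ outside $L\otimes N_p$ has norm at least $c^2\sqrt{\lambda r/2}$. The contribution of these vectors to $\Theta$ and to its first derivatives is thus $O(e^{-\epsilon\sqrt{r}})$ in absolute value, termwise, with $\epsilon>0$ and the implied constant depending only on $L$ and $Y$. From
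\[ d=\big(\Theta^{1/n}-\Theta_p^{1/n}\big)-\sum_{q\neq p}\big(\Theta_q^{1/n}-\Theta_0^{1/n}\big) \]
we see that $d$ and its first derivatives are $O(e^{-\epsilon\sqrt{r}})$ at $H$.

Let $\chi$ be a smooth nonincreasing function which is $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. We apply (\ref{fundamental}) to $\psi(H)=\chi(\tr H/r)\,d(H)$. The terms containing derivatives of $\chi$ are supported in $r\leq\tr H\leq 2r$, and the integral of $(\det H)^{-1/2}$ over this part of the cone is $O(r^2)$. Their contribution therefore tends to $0$ for $r\to\infty$. By monotone convergence
\[ d(0)=\frac{1}{\pi}\int_{H>0}\frac{W\Theta^{1/n}(H)}{\sqrt{\det H}}\;dH_{11}\,dH_{12}\,dH_{22}\geq 0 \, . \]
The last statement follows from Proposition \ref{equality}. \eop\\

This leads to

\begin{thm} \label{lines}
For every lattice $M$ we have
\[ F(M)-1\geq\sum_{\ell\subset M}\big(F(\ell)-1\big) \, , \]
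where $\ell$ runs through the primitive sublattices of rank $1$. If $M$ has rank at least $2$, equality holds if and only if $L$ is isometric to $\Z^n$.
\end{thm}
{\em Proof:} We first prove by induction on the rank $g$ of $M$ that
\begin{equation} \label{step}
F(M)-F(M_1)\geq\sum_{\ell\subset M,\ \ell\not\subset M_1}\big(F(\ell)-1\big)
\end{equation}
for every primitive sublattice $M_1$ of rank $g-1$. For $g=1$ this is an equality. For $g\geq 2$ we choose a primitive sublattice $M_0$ of $M_1$ of rank $g-2$. Proposition \ref{pencil} and the induction hypothesis give
\[ F(M)-F(M_1)\geq\sum_{N\neq M_1}\big(F(N)-F(M_0)\big)
\geq\sum_{N\neq M_1}\ \sum_{\ell\subset N,\ \ell\not\subset M_0}\big(F(\ell)-1\big) \, . \]
Each $\ell$ not contained in $M_1$ occurs exactly once in the last sum. This shows (\ref{step}).

We add the inequalities (\ref{step}) along a complete flag of primitive sublattices of $M$ and obtain the inequality of the theorem. If $L$ is not isometric to $\Z^n$, the step from rank $1$ to rank $2$ is strict by Proposition \ref{pencil}. For $L=\Z^n$ we have $F=\rho$, and equality holds because every nonzero vector of $M$ lies in exactly one $\ell$. \eop\\

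Subtracting the inequality for $F$ from the equality for $\rho$ we obtain the bound $D(M)\leq\sum D(\ell)$ stated in the introduction.

\end{document}
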